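\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathfrak U}
\newcommand{\V}{\mathfrak V}
\newcommand{\E}{\mathfrak E}
\newcommand{\n}{\mathfrak n}
\newcommand{\z}{\mathfrak z}
\newcommand{\dg}{\dot\gamma}
\newcommand{\bs}{\backslash}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\ad}{ad}

\title{COMPLETENESS OF CLOSED MANIFOLDS\\ CONFORMAL TO SPACE FORMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
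We settle the question, recorded by Candela and S\'anchez, whether a closed
pseudoriemannian manifold globally conformal to one of constant curvature
must be geodesically complete.

In Lorentzian signature it must. The same is true with any locally symmetric
metric in place of one of constant curvature. The proof attaches a moving
Witt decomposition to the velocity of a geodesic.

In general it need not. In every signature $(k,l)$ with $k,l\ge3$ we give a
closed, complete, flat manifold with arbitrarily small conformal deformations
that are incomplete. The incomplete geodesics are written down explicitly.

\medskip\noindent
{\em MSC\/}: Primary 53C50; Secondary 53C22, 22E25.
\end{abstract}

\section{Introduction}

An indefinite metric on a closed manifold may be incomplete, and the known
conditions that rule this out concern either symmetry or curvature. On the
side of symmetry, Romero and S\'anchez \cite{RS}, extending work of Kamishima
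\cite{Ka}, proved that a closed Lorentzian manifold with a timelike conformal
vector field is complete. So is any closed manifold globally conformal to a
homogeneous one \cite[Thm.\,3.12]{CS}. On the side of curvature, Carri\`ere
\cite{Ca} and Klingler \cite{Kl} proved that closed Lorentzian manifolds of
constant curvature are complete. Allout and Hanounah \cite{AH}, following
\cite{LM,LS}, have extended this to the locally symmetric case.

The theorems of the first kind survive a conformal change of metric. Whether
those of the second kind do has remained unknown, and this is our subject.
\begin{quote}
{\em Must a closed pseudoriemannian manifold which is globally conformal to a
manifold of constant curvature be complete?}
\end{quote}
Candela and S\'anchez single out this question in the introduction of
\cite{CS}, and S\'anchez poses its Lorentzian form again in
\cite[\S4.4]{S}. Arguments of the first kind require global conformal fields,
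of which a closed space form may have too few. Those of the second kind use
the developing map, which takes conformally changed geodesics to curves that
are no longer geodesics. We show that the answer is {\em yes\/} in the
Lorentzian case and {\em no\/} in general.

Both answers use a splitting like that of Cordero and Parker \cite{CP}. To treat a
2-step nilpotent group with degenerate center, they pair the null part $\U$
of the center with a complementary null space $\V$, and recover a definite
inner product by an involution $\iota$ which interchanges the two. The
geodesic equations then become triangular. Here there is no center to supply
$\U$. For the positive answer we take $\U$ from the velocity of the curve,
and let the decomposition move. For the negative answer we keep their flat
geometry on $\U\oplus\V$, but let $\U$ be an abelian ideal which is not
central.

\medskip
All manifolds are connected and smooth, and {\em closed\/} means compact
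without boundary. We write $g$ or $\langle\,,\rangle$ for the metric and
$\nabla$ for its Levi-Civita connection. Lorentzian signature is
$(-+\cdots+)$, and $x$ is timelike when $\langle x,x\rangle<0$; this is
opposite to the convention of \cite{CP}. A metric is {\em conformal\/} to $g$
if it equals $\Omega g$ for a smooth function $\Omega>0$ on all of $M$.

Section~\ref{defex} has the definitions and constructs the flat manifolds
that we use later. Section~\ref{lor} treats Lorentzian signature. Its main
estimate holds on every closed Lorentzian manifold: an incomplete geodesic of
a conformal metric has bounded velocity in a parallel frame of the original
metric. The positive answer is Corollary~\ref{yes}. Section~\ref{inc} shows
that 2-step nilmanifolds never provide a counterexample, and then gives
counterexamples in all signatures $(k,l)$ with $k,l\ge3$
(Theorem~\ref{no}). We do not decide the case $\min(k,l)=2$.

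We shall need the following known results.

\begin{theorem}\label{known}
A closed Lorentzian manifold of constant curvature is geodesically complete
{\rm\cite{Ca,Kl}}. More generally, so is a closed, locally symmetric
Lorentzian manifold {\rm\cite{AH}}.
\end{theorem}

A {\em trajectory\/} of a smooth function $f$ on $M$ is a solution of
$\nabla_t\dg=\grad f$. Along it, $\frac12\langle\dg,\dg\rangle-f$ is constant.
The reverse of a trajectory is a trajectory. If $M$ is closed and a
trajectory on $[0,b)$, $b<\infty$, cannot be extended to $b$, then $\dg(t)$
eventually leaves every compact subset of $TM$ \cite[Lemma 1.56]{O}.
Trajectories enter through the classical principle of Maupertuis and Jacobi.

\begin{lemma}\label{jm}
Let $\ve\in\R$ and relate two parameters on a curve $\gamma$ by
$ds=\Omega\,dt$. Then $\gamma$ is a geodesic of $\Omega g$ in the parameter
$s$, with $\Omega g(\gamma',\gamma')=2\ve$, if and only if
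\begin{equation}\label{jme}
\nabla_t\dg=\ve\grad\Omega,\qquad \langle\dg,\dg\rangle=2\ve\Omega .
\end{equation}
\end{lemma}
\begin{proof}
If $H$ is the geodesic Hamiltonian of $g$, that of $\Omega g$ is $H/\Omega$.
On the set $H/\Omega=\ve$ we have
$d(H/\Omega)=\Omega^{-1}d(H-\ve\Omega)$.
\end{proof}

On a closed manifold, $s$ is bounded if and only if $t$ is.

\section{Definitions and Examples}\label{defex}

A {\em Witt decomposition\/} of an inner product space is a splitting
$\U\oplus\V\oplus\E$ in which $\U$ and $\V$ are null, are dually paired by
$\langle\,,\rangle$, and have $\E$ as their orthogonal complement. In a
Lorentzian space, a unit timelike vector $T$ determines an involution and a
positive-definite norm,
\begin{equation}\label{norm}
\iota x=x+2\langle x,T\rangle T,\qquad |x|^2=\langle x,\iota x\rangle .
\end{equation}
Both are unchanged when $T$ is replaced by $-T$, and
$|\langle x,y\rangle|\le|x|\,|y|$. Each unit vector $\nu\perp T$ gives a Witt
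decomposition with $\U=\R(\nu+T)$ and $\V=\R(\nu-T)$. As in \cite{CP},
$\iota$ interchanges $\U$ and $\V$. It is the identity on $\E$.

\begin{definition}
A closed pseudoriemannian manifold is {\em complete for potentials\/} if every
maximal trajectory of every smooth function is defined on $\R$.
\end{definition}

By Lemma~\ref{jm}, all metrics conformal to such a metric are complete.

\begin{definition}
A connection $D$ on $(M,g)$ is {\em compatible\/} if $Dg=0$ and
$D_xx=\nabla_xx$ for all vector fields $x$. It has {\em property\/} (B) if,
whenever a curve $\gamma:[0,b)\to M$, $b<\infty$, has bounded velocity in a
$D$-parallel frame, this frame converges in the frame bundle as $t\to b$.
\end{definition}

For $D=\nabla$, property (B) is implied by Schmidt's b-completeness
\cite{Sc}. It passes to quotients by covering maps that preserve $D$.

\begin{example}\label{nr}
Let $X=G/H$ carry an invariant metric, and let
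$\mathfrak g=\mathfrak h\oplus\mathfrak m$ be a reductive decomposition.
Identify $\mathfrak m$ with the tangent space at the base point $o$. The
canonical connection $D$ is $G$-invariant and metric. If
$a^{-1}\dot a=x(t)\in\mathfrak m$, then $a(t)_*$ is $D$-parallel translation
along $a(t)o$, and $x(t)$ is the velocity in this frame. The connection $D$ is
compatible when $X$ is naturally reductive, and equals $\nabla$ when $X$ is
symmetric. For all this see \cite[Ch.\,X, XI]{KN}.

This $D$ has property (B). Indeed, let $\gamma$ start at $o$ and have bounded
velocity $x(t)$ in a parallel frame. Solve $a^{-1}\dot a=x$ with $a(0)=1$.
A curve is determined by its initial frame and these components, so
$\gamma(t)=a(t)o$. Now $a$ has finite length for a left-invariant Riemannian
metric on $G$, and such a metric is complete. Hence $a(t)$ converges, and so
does the frame.

The universal cover of a complete, locally symmetric manifold is symmetric
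\cite[Ch.\,8]{O}. Thus $\nabla$ has property (B) on every such manifold.
\end{example}

Next we construct flat manifolds with $\E=\{0\}$. The data are a real vector
space $W$ with an inner product $Q$, a $Q$-skewadjoint operator $A$, a lattice
$\Lambda\subset W$, and a number $\tau_0>0$, such that
$$ Q(\Lambda,\Lambda)\subseteq\Z,\qquad e^{\tau_0A}\Lambda=\Lambda . $$
Put $\V=W\oplus\R$, write its points as $q=(w,z)$, and set
$$ \theta(q)=z-\tfrac12Q(w,w). $$
For $a\in W$ and $\tau\in\R$ consider the affine map
$$ (w,z)\longmapsto\Bigl(e^{\tau A}w+a,\
   z+Q(a,e^{\tau A}w)+\tfrac12Q(a,a)+\tau\Bigr). $$
In the coordinates $(w,\theta)$ it is
$(w,\theta)\mapsto(e^{\tau A}w+a,\theta+\tau)$. So these maps form a group
$S=W\rtimes\R$ acting simply transitively on $\V$, and
$\Gamma_0=\Lambda\rtimes\tau_0\Z$ is a cocompact lattice in $S$. The linear
part of the map is
$$ \ell(w,z)=\bigl(e^{\tau A}w,\ z+Q(a,e^{\tau A}w)\bigr), $$
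and the linear parts of $\Gamma_0$ preserve the lattice $L=\Lambda\oplus\Z$.
One reads off that the vector fields
\begin{equation}\label{frame}
X_c(q)=\bigl(e^{\theta A}c,\ Q(w,e^{\theta A}c)\bigr),\quad c\in W,
\qquad\text{and}\qquad \partial_z
\end{equation}
are $S$-invariant. They span the tangent space at each point.

Now let $\U=\V^*$, with points $p$, and give $\V\oplus\U$ the flat metric
$g=2\,dq\cdot dp$. The group $S$ acts on $\U$ by $p\mapsto p\circ\ell^{-1}$,
and $\U$ acts on itself by translation. Thus $G=S\ltimes\U$ acts isometrically
and simply transitively on $\V\oplus\U$. If $L^*\subset\U$ is the lattice dual
to $L$, then $\Gamma=\Gamma_0\ltimes L^*$ is a cocompact lattice in $G$.
Therefore
\begin{equation}\label{M}
M=\Gamma\bs(\V\oplus\U)
\end{equation}
is closed, flat and complete, of signature $(d,d)$ with $d=\dim W+1$. It is a
bundle of totally null tori over $\Gamma_0\bs\V$, and $d\theta$ is a
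well-defined 1-form on it. Locally, $M$ is the Riemann extension \cite{PW} of
its base.

\begin{example}\label{sol}
Take $W=\R^2$ with $w=(x,y)$, $Q(w,w)=2xy$, and
$A=\operatorname{diag}(1,-1)$. Let $\Lambda$ consist of the pairs $(m,m')$,
where $m$ is an algebraic integer of $\mathbb Q(\sqrt5)$ and $m'$ is its
conjugate, and let $e^{\tau_0}=(3+\sqrt5)/2$. The values of $Q$ on $\Lambda$
are traces of algebraic integers, and $e^{\tau_0}$ is a unit of norm 1, so the
conditions hold. Here $\theta=z-xy$, the standard basis $c_1,c_2$ gives
$$ X_{c_1}=e^{\theta}(\partial_x+y\,\partial_z),\qquad
   X_{c_2}=e^{-\theta}(\partial_y+x\,\partial_z), $$
and $M$ has signature $(3,3)$.
\end{example}

\begin{example}\label{nil}
Take $W=\R^3$ with $Q(w,w)=w_2^2-2w_1w_3$ and $Aw=(0,w_1,w_2)$, and let
$\Lambda=\Z^3$ and $\tau_0=2$. Now $S$ is nilpotent and acts unipotently on
$\U$. Thus $G$ is nilpotent, and $M$ is a flat nilmanifold of signature
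$(4,4)$.
\end{example}

The affine structures on the two bases are not new. The first occurs in the
classification of Fried and Goldman \cite{FG}, and the second is essentially
an example of Fried \cite{F}.

\begin{remark}
The level sets of $\theta$ are the orbits of $W\ltimes\U$. This group is
2-step nilpotent and its derived algebra lies in the null space $\U$, as for
the flat groups of \cite{CP}. In Example~\ref{sol} it is their generalized
Heisenberg group $H(1,2)$.
\end{remark}

\section{Witt Frames and Lorentzian Trajectories}\label{lor}

We begin with an estimate in Minkowski space. Two notions of size occur in
it: the norm (\ref{norm}) of a moving vector $T(t)$, and any one fixed norm.
The hypotheses refer to the first and the conclusion to the second.

\begin{lemma}\label{witt}
Let $x,T:[0,b)\to\R^n$, $b<\infty$, be smooth curves in Minkowski space with
$\langle T,T\rangle=-1$. At time $t$, let $|\cdot|$ be the norm determined by
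$T(t)$. Assume that $|x|\to\infty$ as $t\to b$, and that for some constant $C$
$$ |\langle x,x\rangle|\le C,\qquad |\dot x|\le C,\qquad |\dot T|\le C|x| . $$
Then $x([0,b))$ is a bounded subset of $\R^n$.
\end{lemma}
\begin{proof}
Write $x=aT+r\nu$, where $r\ge0$ and $\nu$ is a unit vector orthogonal to $T$.
Since $a^2+r^2\to\infty$ and $r^2-a^2$ is bounded, both $|a|$ and $r$ tend to
infinity. We may discard an initial part of the interval. So we may assume
that $\nu$ is smooth and, after changing the sign of $T$ if necessary, that
$a>0$. Put
$$ \alpha=\frac{a+r}2,\qquad u=\alpha(\nu+T),\qquad
   v=\frac{\nu-T}{2\alpha},\qquad m=\tfrac12\langle x,x\rangle . $$
Then $\alpha\to\infty$ and $|x|\le2\alpha$. The vectors $u$ and $v$ are null
with $\langle u,v\rangle=1$, and
\begin{equation}\label{xT}
x=u+m\,v,\qquad T=\frac{u}{2\alpha}-\alpha\,v .
\end{equation}
We use the moving Witt decomposition $\R u\oplus\R v\oplus\E$, and denote
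projection on $\E=\{T,\nu\}^\perp$ by a superscript. This projection does not
increase $|\cdot|$, and $|e|^2=\langle e,e\rangle$ for $e\in\E$.

Differentiating the inner products of $u$ and $v$ gives
\begin{equation}\label{uv}
\dot u=\rho\,u+P,\qquad \dot v=-\rho\,v+R,\qquad P,R\in\E .
\end{equation}
We claim that $\rho$, $|P|$ and $|R|$ are bounded. From (\ref{xT}) and
(\ref{uv}),
$$ \langle\dot x,v\rangle=\rho,\qquad \dot x^{\E}=P+mR,\qquad
   \dot T^{\E}=\frac{P}{2\alpha}-\alpha R . $$
Note that neither $\dot m$ nor $\dot\alpha$ appears. As $|v|\le1/\alpha$, the
hypotheses yield
$$ |\rho|\le\frac C\alpha,\qquad |P|\le C+\frac C2|R|,\qquad
   |R|\le2C+\frac{|P|}{2\alpha^2} . $$
Once $\alpha^2\ge C/2$, the last two inequalities give $|P|\le2C+2C^2$. The
claim follows.

Choose an orthonormal basis $e_i(t)$ of $\E$ with $\dot e_i^{\,\E}=0$. This is
parallel translation in a Euclidean vector bundle over an interval. Then
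\begin{equation}\label{ei}
\dot e_i=-\langle R,e_i\rangle\,u-\langle P,e_i\rangle\,v .
\end{equation}
Let $\Phi(t)$ be the matrix with columns $u,v,e_1,\dots,e_{n-2}$. Equations
(\ref{uv}) and (\ref{ei}) say that $\dot\Phi=\Phi K$, where the nonzero entries
of $K$ are, up to sign, among $\rho$, $\langle P,e_i\rangle$ and
$\langle R,e_i\rangle$. These are bounded and $b<\infty$, so $\Phi$ is bounded
by Gronwall's inequality. Hence $x=u+mv$ is bounded.
\end{proof}

\begin{theorem}\label{bdd}
Let $M$ be a closed Lorentzian manifold with a compatible connection $D$. If
$\gamma:[0,b)\to M$, $b<\infty$, is a trajectory of a smooth function $f$,
then $\dg$ is bounded in any $D$-parallel frame along $\gamma$.
\end{theorem}
\begin{proof}
This is clear if $\gamma$ extends to $b$, so assume that it does not. Choose
a smooth field of timelike lines on $M$, with local unit sections $\pm T$. By
(\ref{norm}) it defines a Riemannian norm on $TM$, and $|\dg|\to\infty$.
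Compactness provides a constant $C$ such that
$$ |\grad f|\le C,\qquad |D_\xi T|\le C|\xi|\quad\text{for all }\xi\in TM . $$
Also $\langle\dg,\dg\rangle$ is bounded, since it differs from $2f$ by a
constant.

Choose $T$ continuously along $\gamma$, and identify all the tangent spaces
along $\gamma$ with Minkowski space by a $D$-parallel orthonormal frame. Then
$\dg$ and $T$ become curves $x$ and $T$ in $\R^n$. Their derivatives correspond
to $D_t\dg=\nabla_t\dg=\grad f$ and to $D_{\dg}T$. Now Lemma~\ref{witt}
applies.
\end{proof}

\begin{theorem}\label{main}
A closed Lorentzian manifold which has a compatible connection with property\/
{\rm(B)} is complete for potentials. In particular, every metric in its
conformal class is geodesically complete.
\end{theorem}
\begin{proof}
Suppose that a trajectory on $[0,b)$, $b<\infty$, cannot be extended to $b$.
By Theorem~\ref{bdd} its velocity is bounded in a parallel frame. By (B) that
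frame converges. Therefore $\dg$ remains in a compact subset of $TM$, which is
impossible. The last assertion follows from Lemma~\ref{jm}.
\end{proof}

\begin{corollary}\label{yes}
A closed Lorentzian manifold which is globally conformal to a manifold of
constant curvature is geodesically complete. So is one which is globally
conformal to a locally symmetric manifold.
\end{corollary}
\begin{proof}
Write the metric as $\Omega g$, with $g$ of constant curvature or locally
symmetric. By Theorem~\ref{known}, $g$ is complete. By Example~\ref{nr}, its
Levi-Civita connection has property (B). Apply Theorem~\ref{main}.
\end{proof}

The proof needs no information about the fundamental group. In particular, it
covers all closed anti-de Sitter manifolds without classifying them.

\begin{corollary}\label{nrc}
Let $G/H$ be a naturally reductive Lorentzian space, and let $\Gamma\le G$ act
freely, properly discontinuously and cocompactly on it. Then every metric on
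$\Gamma\bs G/H$ conformal to the induced one is complete.
\end{corollary}
\begin{proof}
The canonical connection of Example~\ref{nr} descends to the quotient.
\end{proof}

\begin{corollary}
Let $B$ be a closed, locally symmetric Lorentzian manifold, and let $F$ be a
complete pseudoriemannian manifold. Then every warped product $B\times_hF$ is
complete.
\end{corollary}
\begin{proof}
Let $(\beta,\varphi)$ be a geodesic. By \cite[Prop.\,7.38]{O},
$h^4\langle\dot\varphi,\dot\varphi\rangle$ is a constant $c$, the curve
$\beta$ is a trajectory of $-c/(2h^2)$, and $\varphi$ is a geodesic of $F$ in
the parameter $\int h^{-2}\,dt$. As in Corollary~\ref{yes}, $B$ is complete for
potentials. Since $h$ is bounded away from $0$ and $\infty$, both components
are defined on $\R$.
\end{proof}

\begin{remark}
Lorentzian signature is used in Lemma~\ref{witt} through the definiteness of
$\E$. When $\E$ is indefinite, a bound on $|P|$ no longer bounds the
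coefficients $\langle P,e_i\rangle$. The next section shows that the
conclusion can then fail.
\end{remark}

\section{Nilmanifolds and Incomplete Geodesics}\label{inc}

The first place to look for a counterexample is among the flat 2-step
nilmanifolds of \cite{CP}, but there is none there. For $f=0$ the next result
is Guediri's theorem \cite{G}; see also \cite{CP,EFSZ}. The proof only adds a
bounded force to the triangular equations of \cite{CP}.

\begin{proposition}\label{2step}
Let $N$ be a 2-step nilpotent Lie group with a left-invariant metric of any
signature, and let $\Gamma$ be a lattice in $N$. Then $\Gamma\bs N$ is
complete for potentials.
\end{proposition}
\begin{proof}
Let $x(t)$ and $F(t)$ be the left translates of $\dg$ and $\grad f$ to the Lie
algebra $\n$. Then $F$ is bounded, and for each fixed $y\in\n$
$$ \frac d{dt}\langle x,y\rangle=\langle x,[x,y]\rangle+\langle F,y\rangle . $$
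Taking $y$ in the center $\z$ shows that the restriction of
$\langle x,\cdot\,\rangle$ to $\z$ is bounded on bounded intervals. Since
$[x,y]\in\z$ for every $y$, the right-hand side then grows at most linearly in
$x$. Hence $x$ is bounded on bounded intervals.
\end{proof}

We turn to the manifolds $M$ of (\ref{M}). Fix a basis $c_1,\dots,c_{d-1}$ of
$W$. Using the fields (\ref{frame}), define two $S$-invariant functions on
$\V\oplus\U$:
$$ f(q,p)=p\bigl(X_{c_1}(q)\bigr),\qquad
   \|p\|_q^2=p(\partial_z)^2+\sum_ip\bigl(X_{c_i}(q)\bigr)^2 . $$
They are not invariant under $L^*$, but we need them only near the zero
section.

\begin{lemma}\label{psi}
There are $\eta>0$ and a smooth function $\psi$ on $M$, with $|\psi|<1$, whose
lift to $\V\oplus\U$ equals $f$ wherever $\|p\|_q<\eta$.
\end{lemma}
\begin{proof}
The minimum of $\|k\|_q$ over nonzero $k\in L^*$ is a positive, continuous
function on the compact base $\Gamma_0\bs\V$. Choose $\eta<\frac12$ so that
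this function exceeds $4\eta$. Then the quotient of the tube
$\{\|p\|_q<2\eta\}$ by $\Gamma_0$ embeds in $M$ as an open set. Let
$\chi:\R\to[0,1]$ be smooth, equal to 1 on $[0,\eta^2]$, and zero on
$[3\eta^2,\infty)$. Put $\psi=\chi(\|p\|_q^2)\,f$ on the tube and $\psi=0$
elsewhere.
\end{proof}

For $0<\delta\le1$ let $\Omega_\delta=1+\delta\psi$. Let $\sigma=\pm1$, and
take $\ve=\sigma/\delta$ in Lemma~\ref{jm}. Since $g=2\,dq\cdot dp$, where
$\|p\|_q<\eta$ the equations (\ref{jme}) for $\Omega_\delta\,g$ become
\begin{equation}\label{qp}
\ddot q=\sigma X_{c_1}(q),\qquad
\ddot p=\sigma\,\frac{\partial f}{\partial q},\qquad
\langle\dg,\dg\rangle=\frac{2\sigma}\delta\,(1+\delta f).
\end{equation}
The first equation does not involve $p$. Because
$\ddot\theta=\ddot z-Q(w,\ddot w)-Q(\dot w,\dot w)$, it is equivalent to
\begin{equation}\label{base}
\ddot w=\sigma e^{\theta A}c_1,\qquad \ddot\theta=-Q(\dot w,\dot w).
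\end{equation}
This system is not triangular: $\theta$ drives $w$, and $w$ drives $\theta$.

\begin{theorem}\label{no}
For all $k,l\ge3$ there are a closed, complete, flat manifold $(M,g)$ of
signature $(k,l)$ and a smooth function $\psi:M\to(-1,1)$ with the following
property. For every $0<\delta\le1$, the metric $(1+\delta\psi)g$ has incomplete
timelike geodesics and incomplete spacelike geodesics.
\end{theorem}
\begin{proof}
First let $k=l=3$. Take $M$ from Example~\ref{sol} and $\psi$ from
Lemma~\ref{psi}, so that $f=e^\theta(p_x+y\,p_z)$. For $t>0$ define
$\gamma(t)$ by
$$ x=\frac{\sigma}{2t},\qquad y=3\sigma t,\qquad z=\frac32-3\log t,\qquad
   p_x=p_z=0,\qquad p_y=\frac t{3\delta}. $$
Then $\theta=-3\log t$ and
$$ \|p\|_q=e^{-\theta}p_y=\frac{t^4}{3\delta}, $$
so $\|p\|_q<\eta$ on some interval $(0,t_0]$. There we verify (\ref{qp}).
First,
$$ \ddot x=\frac\sigma{t^3}=\sigma e^\theta,\qquad \ddot y=0,\qquad
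   \ddot\theta=\frac3{t^2}=-2\dot x\dot y , $$
which is (\ref{base}). Second, $f$ and $\partial f/\partial q$ vanish wherever
$p_x=p_z=0$, and $\ddot p=0$. Third,
$\langle\dg,\dg\rangle=2\dot y\,\dot p_y=2\sigma/\delta$.

Since $\Omega_\delta=1$ along $\gamma$, Lemma~\ref{jm} shows that $\gamma$
projects to a geodesic of $\Omega_\delta\,g$ with affine parameter $t$. It is
timelike for $\sigma=-1$ and spacelike for $\sigma=1$. It cannot be extended
to $t=0$, because $d\theta$ is a smooth 1-form on $M$ and
$d\theta(\dg)=-3/t$.

For the other signatures, multiply $M$ by a flat torus of signature
$(k-3,l-3)$ and pull $\psi$ back to the product. The same curve, with constant
torus coordinate, still satisfies (\ref{jme}).
\end{proof}

Thus Corollary~\ref{yes} fails in these signatures, even for conformal factors
arbitrarily close to 1 in the $C^\infty$ topology. All null geodesics of these
metrics are complete, by Lemma~\ref{jm} with $\ve=0$.

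\begin{example}
Continuing from Example~\ref{nil}, we show that Proposition~\ref{2step} does
not extend to flat nilmanifolds of arbitrary step. Multiply that $M$ by a
circle with metric $\sigma\,d\zeta^2$, and let $c_1=(1,0,0)$, so that
$e^{\theta A}c_1=(1,\theta,\theta^2/2)$. With $\kappa=-315/4$, consider for
$t>0$ a curve with
$$ \theta=\frac\kappa{t^4},\qquad
   \dot w=\sigma\Bigl(t,\ -\frac{\kappa}{3t^3},\ -\frac{\kappa^2}{14t^7}\Bigr),
   \qquad p=0,\qquad \zeta=t\sqrt{2/\delta}. $$
The first equation of (\ref{base}) is immediate. The second reads
$20\kappa=-\frac{16}{63}\kappa^2$, which holds. As $f$ is linear in $p$, the
equation for $p$ holds too, and the circle supplies
$\langle\dg,\dg\rangle=2\sigma/\delta$. Again $d\theta(\dg)$ is unbounded as
$t\to0$. So this flat 9-dimensional nilmanifold is conformal to an incomplete
manifold.
\end{example}

\begin{remark}
Corollary~\ref{yes} and Theorem~\ref{no} answer the question of the
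Introduction in the Lorentzian form of \cite{S} and in the general form of
\cite{CS}. Taken signature by signature, they leave open only
$\min(k,l)=2$. There $\E$ is Lorentzian, so Lemma~\ref{witt} does not apply,
while the construction of Theorem~\ref{no} uses three null directions.
\end{remark}

\end{document}
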